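\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Infinite Ramsey simplices in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be an infinite simplex in Hilbert space whose edge directions at one vertex are orthogonal or, more generally, form a Riesz sequence. We prove that $X$ is Ramsey on some sphere if and only if the lengths of these edges are square-summable, and that it is then Ramsey on every sphere of radius greater than its circumradius. This extends the theorems of Frankl--R\"odl and Matou\v{s}ek--R\"odl to infinite simplices. Borel colourings are treated by a density argument in an infinite product, and arbitrary colourings by combining this argument with an induction on the number of colours. We also give bounded simplices that are not Ramsey.
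\end{abstract}


\section{Introduction}

Call a subset $X$ of Hilbert space Ramsey if every finite colouring of $\ell_2$ contains a monochromatic isometric copy of $X$. For finite $X$ this agrees, by compactness, with the notion introduced by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS1}. Frankl and R\"odl \cite{FR1} showed that every finite simplex is Ramsey, and Matou\v{s}ek and R\"odl \cite{MR} showed that it is enough to colour a sphere of any radius greater than the circumradius. More recently, P\'alv\"olgyi \cite{Pal} found a finite spherical set that is not Ramsey, and an algebraic characterization of the finite Ramsey sets was given in \cite{OpenAI}.

The study of infinite configurations, in $\mathbb{R}^n$ and in Hilbert space, began in \cite[Section 4]{EGMRSS2}. In $\mathbb{R}^n$, two colours suffice to avoid any given infinite set \cite[Theorem 19]{EGMRSS2}; see \cite{FGST} for other norms. In Hilbert space there are infinite Ramsey sets. Some, such as the infinite regular simplex, come from Ramsey's theorem, and others come from the indivisible ultrametric spaces of \cite{DLPS2,NVT}. Concentration of measure gives copies of any compact spherical set that are monochromatic up to an arbitrarily small error (see \cite{Pestov}), and Shelah and Verner \cite{SV} find scaled copies of countable spaces in saturated metric spaces. These results leave open whether the Frankl--R\"odl theorem has an infinite version. For instance, they do not decide whether the right-angled simplex $\{0,e_1,e_2/2,e_3/3,\ldots\}$ is Ramsey.

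We prove such a version, with a necessary and sufficient condition and the best possible radius. Write $S(\rho)$ for the sphere of radius $\rho$ in $\ell_2$, and $R(X)$ for the least radius of a sphere containing a copy of $X$. We say that $X$ is Ramsey on $S(\rho)$ if every finite colouring of $S(\rho)$ contains a monochromatic copy of $X$. Recall that $(u_n)$ is a Riesz sequence if there are $A,B>0$ with
$$
A\sum_n a_n^2\leq\Bigl\lVert\sum_n a_nu_n\Bigr\rVert^2\leq B\sum_n a_n^2
$$
for all finitely supported real sequences $(a_n)$.

\begin{theorem}\label{thm:main}
Let $X=\{0,x_1,x_2,\ldots\}\subseteq\ell_2$, where the unit vectors $x_n/\lVert x_n\rVert$ form a Riesz sequence. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is Ramsey on some sphere.
\item[(ii)] $X$ lies on a sphere.
\item[(iii)] $\sum_n\lVert x_n\rVert^2<\infty$.
\item[(iv)] $R(X)<\infty$, and $X$ is Ramsey on $S(\rho)$ for every $\rho>R(X)$.
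\end{enumerate}
In particular, $X$ is Ramsey whenever $\sum_n\lVert x_n\rVert^2<\infty$.
\end{theorem}

The colourings here are arbitrary and the copies are exact. The proof has two parts. We place $X$ in an infinite product of finite simplices, and show that every closed set of large measure in a bigger product contains a copy of the smaller one. This already deals with Borel colourings, and is Proposition~\ref{prop:borel}.

For an arbitrary colouring we attach small spheres to the points of the product. If these spheres usually contain every colour, the vertices of $X$ can be chosen on them one at a time. If not, a large set of points carry spheres that miss the same colour. We apply the density argument to the closure of this set, and then remove the resulting errors by moving inside the spheres. This gives a new space of the same kind with one colour fewer. The outcome is Theorem~\ref{thm:layered}, which covers more sets than Theorem~\ref{thm:main}.

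\textbf{Note.} We do not classify all infinite Ramsey sets, and we have not seen the question for simplices singled out in print. Section~\ref{sec:negative} shows that a totally bounded spherical simplex can fail to be Ramsey, so some hypothesis is needed. It also shows, together with Theorem~\ref{thm:main}, that $\{0\}\cup\{n^{-p}e_n:n\geq1\}$ is Ramsey for $p>1/2$ and is not Ramsey for $0\leq p<1/2$. For $p=1/2$ it is not Ramsey on any sphere, but we have not decided whether it is Ramsey in the whole space.


\section{A first density argument}

A simplex is a set all of whose finite subsets are affinely independent. In a product of metric spaces, squared distances are added. We need two facts about a finite simplex $F$ with at least two points.

\begin{itemize}
\item For small $t>0$ there is a simplex $F^t$ obtained from $F$ by subtracting $2t^2$ from every squared edge length, and $R(F^t)\to R(F)$ as $t\to0$. Indeed, the Gram matrix of the edges at a vertex is positive definite, and the circumradius is a continuous function of this matrix. Shrinking a simplex in this way is a device of Frankl and R\"odl \cite{FR1}.

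\item For all $\alpha,\varepsilon>0$ there is a finite set $W$ on a sphere of radius $(R(F)^2+\alpha)^{1/2}$ such that every subset of $W$ with at least $\varepsilon|W|$ points contains a copy of $F$. This follows from the theorem of Frankl and R\"odl \cite{FR2} that every simplex is $\alpha$-hyper-Ramsey for every $\alpha>0$.
\end{itemize}

We will iterate the second fact, so we want $W$ to be a simplex as well.

\begin{lemma}\label{lem:host}
For all $\delta,\varepsilon>0$ there is a finite simplex $W$ with $R(W)^2\leq R(F)^2+\delta$ such that every subset of $W$ with at least $\varepsilon|W|$ points contains a copy of $F$.
\end{lemma}

\begin{proof}
Apply the second fact to $F^t$, obtaining $W_0$. Put $W=\{w+t\xi_w:w\in W_0\}$, where the $\xi_w$ are orthonormal and orthogonal to the space containing $W_0$. This is a simplex, and every copy of $F^t$ in $W_0$ becomes a copy of $F$ in $W$. Also $R(W)^2\leq R(F^t)^2+\alpha+t^2$, which is small enough when $t$ and $\alpha$ are small.
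\end{proof}

A countable product of finite sets is given the product topology and the product $\mu$ of the uniform probability measures. The next lemma is a geometric form of the partition and density theorems for such products in \cite{DLT,TT}.

\begin{lemma}\label{lem:product}
Let $F_1,F_2,\ldots$ be finite simplices with at least two points, and let $\varepsilon,\delta_1,\delta_2,\ldots>0$. There are finite simplices $W_l$ with $R(W_l)^2\leq R(F_l)^2+\delta_l$ and the following property. If $B_1,B_2,\ldots$ are closed subsets of $\prod_lW_l$, each of measure at least $\varepsilon$, then there are copies $F_l'\subseteq W_l$ of $F_l$ such that
$$
\prod_lF_l'\subseteq B_i\quad\text{for infinitely many } i.
$$
The property is retained if some of the factors are deleted.
\end{lemma}

\begin{proof}
Put $\varepsilon_1=\varepsilon$. Given $\varepsilon_l$, put $\gamma_l=\varepsilon_l^2/2$, take $W_l$ from Lemma~\ref{lem:host} for $F_l$, $\delta_l$ and the density $\gamma_l/2$, and put $\varepsilon_{l+1}=\gamma_l2^{-|W_l|-1}$.

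Suppose that we have chosen $F_1',\ldots,F_{l-1}'$, indices $i_1<\cdots<i_{l-1}$, and an infinite set $I_l$ of larger indices, so that
$$
T_i=\Bigl\{y\in\prod_{m\geq l}W_m:\ F_1'\times\cdots\times F_{l-1}'\times\{y\}\subseteq B_{i_1}\cap\cdots\cap B_{i_{l-1}}\cap B_i\Bigr\}
$$
has measure at least $\varepsilon_l$ for all $i\in I_l$. For $l=1$ this is the hypothesis.

There is an $i_l\in I_l$ such that $\mu(T_{i_l}\cap T_i)\geq\gamma_l$ for infinitely many $i\in I_l$. Otherwise, for every $n$ we could pick $n$ of the sets with all pairwise intersections of measure below $\gamma_l$. The Cauchy--Schwarz inequality for the sum of their indicators would give $n^2\varepsilon_l^2\leq n+n^2\varepsilon_l^2/2$, which is false for large $n$.

Take one of these infinitely many $i$. For a set of $y\in\prod_{m>l}W_m$ of measure at least $\gamma_l/2$, the section of $T_{i_l}\cap T_i$ at $y$ has density at least $\gamma_l/2$ in $W_l$, and so contains a copy of $F_l$. There are at most $2^{|W_l|}$ copies, so one of them serves for a set of $y$ of measure at least $\varepsilon_{l+1}$. Some copy $F_l'$ arises for infinitely many $i>i_l$, and these $i$ form $I_{l+1}$.

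Now fix $m$ and $a\in\prod_lF_l'$. For every $l\geq m$, some point of $B_{i_m}$ agrees with $a$ in the first $l$ coordinates. As $B_{i_m}$ is closed, it contains $a$. For the last assertion, apply the property to the preimages of the given sets in the full product.
\end{proof}

A \emph{layering} of a metric space $X$ is a sequence of maps $f_l$ from $X$ onto finite simplices $F_l$ such that
$$
d(x,y)^2=\sum_{l\geq1}\lVert f_l(x)-f_l(y)\rVert^2,\qquad \sum_{l\geq1}R(F_l)^2<\infty,
$$
and each fibre of $f_{l+1}$ lies in a fibre of $f_l$. Its \emph{radius} is $(\sum_lR(F_l)^2)^{1/2}$. When $|X|\geq2$ we discard any one-point layers. A fibre of $f_l$ has squared diameter at most $4\sum_{m>l}R(F_m)^2$. Hence an isolated point of $X$ is alone in its fibre for all large $l$, and there are only countably many isolated points.

\begin{proposition}\label{prop:borel}
If $X$ has a layering of radius less than $\rho$, then every finite Borel colouring of $S(\rho)$ contains a monochromatic copy of $X$.
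\end{proposition}

\begin{proof}
Let there be $r$ colours. Take the $W_l$ from Lemma~\ref{lem:product} with $\varepsilon=1/(2r)$ and $\sum_lR(W_l)^2<\rho^2$. Place them in mutually orthogonal subspaces, each with its circumcentre at the origin. Then $a\mapsto w+\sum_la_l$ maps $\prod_lW_l$ continuously and isometrically into $S(\rho)$, for a suitable vector $w$ orthogonal to these subspaces. Some colour class has measure at least $1/r$, and so contains a closed set $B$ of measure at least $1/(2r)$. With $B_i=B$ for all $i$, the lemma gives a copy of $\prod_lF_l$ in $B$, and this contains a copy of $X$.
\end{proof}

\begin{remark}
As stated, the proposition is false for arbitrary colourings. The Cantor set $\{0,1\}^{\mathbb{N}}$, with a suitable ultrametric, has a layering by regular simplices, but a Bernstein set and its complement contain no copy of it. The next argument must therefore use more about $X$. What it uses is that an isolated point can be moved without moving the others.
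\end{remark}


\section{Missing colours and the full theorem}

We first state the result in terms of layerings.

\begin{theorem}\label{thm:layered}
Suppose that $X$ has a layering of radius less than $\rho$, and that at most one point of $X$ is not isolated. Then $X$ is Ramsey on $S(\rho)$.
\end{theorem}

\begin{proof}
We may assume that $|X|\geq2$. Let $r$ be the number of colours.

We begin by splitting every layer in two. For a small number $t_{2l}>0$, put
$$
G_{2l-1}=F_l^{t_{2l}},\qquad
G_{2l}=\{0\}\cup\{t_{2l}\,\xi_P: P\text{ is a fibre of }f_l\},
$$
where the $\xi_P$ are orthonormal. Let $g_{2l-1}(x)$ be the vertex of $G_{2l-1}$ corresponding to $f_l(x)$, and let $g_{2l}(x)=t_{2l}\xi_P$ for $x\in P$. Then
\begin{equation}\label{eq:split}
d(x,y)^2=\sum_l\lVert g_l(x)-g_l(y)\rVert^2.
\end{equation}
The vertex $0$ of $G_{2l}$ is unused for now. Both sets are simplices, and $R(G_{2l})^2=|F_l|t_{2l}^2/4$. We choose the $t_{2l}$ so small that $\sum_lR(G_l)^2<\rho^2$. In particular $\sum_lt_{2l}^2<\infty$.

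Put $W_l^0=G_l$. For $j=1,\ldots,r$, obtain $(W_l^j)_l$ from $(W_l^{j-1})_l$ by Lemma~\ref{lem:product}, with $\varepsilon=1/(2r)$, keeping $\sum_lR(W_l^j)^2<\rho^2$. Each $W_l^j$ contains a copy of $G_l$.

Let $D$ be a finite set of positive even integers, and put $N=\max D$, or $N=0$ if $D$ is empty. Let $K(j,D)$ be the set $\prod_{l<N,\,l\notin D}W_l^j$, with the metric
\begin{equation}\label{eq:metric}
d_D(a,b)^2=\sum_{l}\lVert a_l-b_l\rVert^2
+\sum_{i\in D}2t_i^2\,\mathbf{1}[a_l\neq b_l\text{ for some }l<i].
\end{equation}
Here $l$ runs over the coordinates that are present. The space $K(j,\emptyset)$ is a single point, so the theorem is the case $j=r$, $D=\emptyset$ of the following statement.

\medskip
\noindent\textbf{Claim.} \emph{Let $0\leq j\leq r$ and $\sigma^2>\sum_{l>N}R(W_l^j)^2$. Then every colouring of $K(j,D)\times S(\sigma)$ with at most $j$ colours contains a monochromatic copy of $X$.}
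\medskip

We use induction on $j$, for all $D$ and $\sigma$ at once. There is no colouring with $j=0$. Let $j\geq1$, and fix a colouring with a set $C$ of at most $j$ colours.

In the Hilbert space containing $S(\sigma)$, place the simplices $W_l^j$ with $l>N$ in mutually orthogonal subspaces, each with its circumcentre at the origin. Do this so that the orthogonal complement $H$ of these subspaces has infinite dimension. Put
$$
\Omega=\prod_{l\notin D}W_l^j,\qquad \tau^2=\sigma^2-\sum_{l>N}R(W_l^j)^2>0.
$$
For $a\in\Omega$ and $p\in H$ with $\lVert p\rVert=\tau$, define
$$
[a,p]=\Bigl((a_l)_{l<N},\ p+\sum_{l>N}a_l\Bigr)\in K(j,D)\times S(\sigma).
$$
The squared distance between $[a,p]$ and $[b,q]$ is
$$
d_\Omega(a,b)^2+\lVert p-q\rVert^2,
$$
where $d_\Omega$ is given by \eqref{eq:metric} with $l$ running over all $l\notin D$.

Let $I$ be a final segment of the even integers greater than $N$ such that $\sum_{i\in I}t_i^2/2\leq\tau^2$. Choose orthonormal vectors $e_0$ and $e_i$, $i\in I$, in $H$, and a closed infinite-dimensional subspace $E\subseteq H$ orthogonal to them. Choose $h$ so that
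$$
w=he_0+\sum_{i\in I}\frac{t_i}{\sqrt2}\,e_i
$$
has norm $\tau$. For $i\in I$ and a unit vector $u\in E$, put
$$
w(i,u)=w+\frac{t_i}{\sqrt2}(u-e_i).
$$
Then $\lVert w(i,u)\rVert=\tau$ and $\lVert w(i,u)-w\rVert=t_i$. If $i\neq i'$ and $u\perp u'$, then $w(i,u)-w$ is orthogonal to $w(i',u')-w$.

For $i\in I$ and $c\in C$, let $Z_{i,c}$ be the set of $a\in\Omega$ for which there is a closed subspace $E_a$ of finite codimension in $E$ such that
$$
\text{no point }[a,w(i,u)],\text{ with }u\in E_a\text{ and }\lVert u\rVert=1,\text{ has colour }c.
$$
This set need not be measurable, so we work with its closure $\overline{Z_{i,c}}$ in $\Omega$.

\medskip
\noindent\emph{Case 1: $\mu(\overline{Z_{i,c}})\geq1/(2r)$ for some $i$ and $c$.}
By Lemma~\ref{lem:product} there are copies $W_l'\subseteq W_l^j$ of $W_l^{j-1}$ with $\prod_{l\notin D}W_l'\subseteq\overline{Z_{i,c}}$. Choose an even $N'>N$ so large that
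\begin{equation}\label{eq:room}
\frac{t_i^2}{2}-t_{N'}^2>\sum_{l>N'}R(W_l^{j-1})^2,
\end{equation}
and let $\sigma'$ be the square root of the left-hand side. Put $D'=D\cup\{N'\}$, and identify $K'=\prod_{l<N',\,l\notin D}W_l'$ with $K(j-1,D')$. Fix a point $b_l\in W_l'$ for each $l\geq N'$.

Let $M>N'$. For each $k\in K'$, the point $(k,b_{N'},b_{N'+1},\ldots)$ lies in $\overline{Z_{i,c}}$, so some $a^k\in Z_{i,c}$ agrees with it in all coordinates up to $M$. For $k\neq k'$, formula \eqref{eq:metric} gives
$$
d_\Omega(a^k,a^{k'})^2=d_{D'}(k,k')^2-2t_{N'}^2+\eta_{kk'},
$$
where
$$
0\leq\eta_{kk'}=\sum_{l>M}\lVert a^k_l-a^{k'}_l\rVert^2\leq4\sum_{l>M}R(W_l^j)^2.
$$
The finite set $K'$ does not depend on $M$. We may therefore take $M$ so large that the $K'\times K'$ matrix with diagonal entries $t_{N'}^2$ and off-diagonal entries $\eta_{kk'}/2$ is positive definite.

The subspace $E'=\bigcap_{k\in K'}E_{a^k}$ has finite codimension in $E$. Choose vectors $v_k\in E'$ having this matrix as their Gram matrix, so that
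$$
\lVert v_k\rVert=t_{N'},\qquad \lVert v_k-v_{k'}\rVert^2=2t_{N'}^2-\eta_{kk'}\quad(k\neq k').
$$
Let $E''$ be the orthogonal complement of these vectors in $E'$, and regard $S(\sigma')$ as the sphere of radius $\sigma'$ in $E''$. For $k\in K'$ and $v\in S(\sigma')$, define
$$
\Phi(k,v)=\Bigl[a^k,\ w-\frac{t_i}{\sqrt2}\,e_i+v_k+v\Bigr].
$$
Since $v_k+v\in E_{a^k}$ has norm $t_i/\sqrt2$, this point has the form $[a^k,w(i,u)]$ with $u$ a unit vector in $E_{a^k}$. So it does not have colour $c$. The squared distance between $\Phi(k,v)$ and $\Phi(k',v')$ is
$$
d_\Omega(a^k,a^{k'})^2+\lVert v_k-v_{k'}\rVert^2+\lVert v-v'\rVert^2
=d_{D'}(k,k')^2+\lVert v-v'\rVert^2.
$$
Thus $\Phi$ is an isometric embedding of $K(j-1,D')\times S(\sigma')$ whose image uses at most $j-1$ colours. By \eqref{eq:room} the induction hypothesis applies, and gives a monochromatic copy of $X$.

\medskip
\noindent\emph{Case 2: $\mu(\overline{Z_{i,c}})<1/(2r)$ for all $i$ and $c$.}
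For each $i\in I$, the complement of $\bigcup_{c\in C}\overline{Z_{i,c}}$ has measure greater than $1/2$, so it contains a closed set $B_i$ of measure at least $1/2$. Lemma~\ref{lem:product} gives an infinite set $J\subseteq I$ and isometric embeddings $\varphi_l:G_l\to W_l^j$ such that
\begin{equation}\label{eq:avoid}
\prod_{l\notin D}\varphi_l(G_l)\subseteq B_i\qquad\text{for all }i\in J.
\end{equation}

Write $X=\{z,x_1,x_2,\ldots\}$, where every $x_n$ is isolated. Choose distinct indices $i(n)\in J$ such that $x_n$ is alone in its fibre of $g_{i(n)}$. For $x\in X$, define $a(x)\in\Omega$ by
$$
a(x)_l=
\begin{cases}
\varphi_l(0)&\text{if }x=x_n\text{ and }l=i(n),\\
\varphi_l(g_l(x))&\text{otherwise.}
\end{cases}
$$
Put $t(x_n)=t_{i(n)}$ and $t(z)=0$. Then, for distinct $x,y\in X$,
\begin{equation}\label{eq:deficit}
d_\Omega(a(x),a(y))^2=d(x,y)^2-t(x)^2-t(y)^2.
\end{equation}
To check this, compare \eqref{eq:split} with \eqref{eq:metric}. For $i\in D$, the coordinate $i-1$ is present, $g_{i-1}$ and $g_i$ have the same fibres, and all earlier $g_l$ are constant on these fibres. No coordinate below $N$ has been altered. So the term for $i\in D$ in \eqref{eq:metric} equals $\lVert g_i(x)-g_i(y)\rVert^2$. In the coordinate $i(n)$, the squared distance from $x_n$ to each other point has dropped from $2t_{i(n)}^2$ to $t_{i(n)}^2$. All remaining terms agree.

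Let $c$ be the colour of $[a(z),w]$. By \eqref{eq:avoid}, we have $a(x_n)\notin Z_{i(n),c}$. We can therefore choose unit vectors $u_1,u_2,\ldots\in E$ in turn, each orthogonal to its predecessors, so that $[a(x_n),w(i(n),u_n)]$ has colour $c$. The vectors $w(i(n),u_n)-w$ are mutually orthogonal and have lengths $t(x_n)$. By \eqref{eq:deficit}, the map
$$
z\mapsto[a(z),w],\qquad x_n\mapsto[a(x_n),w(i(n),u_n)]
$$
is an isometric embedding of $X$, and its image has colour $c$. The claim and the theorem follow.
\end{proof}

It remains to construct layerings of nearly optimal radius.

\begin{lemma}\label{lem:riesz}
Let $X$ be as in Theorem~\ref{thm:main}. Then $X$ lies on a sphere if and only if $\sum_n\lVert x_n\rVert^2<\infty$. In that case, for every $\delta>0$, it has a layering of radius at most $R(X)+\delta$.
\end{lemma}

\begin{proof}
Write $x_n=s_nu_n$ with $s_n=\lVert x_n\rVert$. Let $H_0$ be the closed span of the $u_n$, and let $(u_n^*)$ be the dual Riesz basis of $H_0$. A sphere through $0$ with centre $v/2$ contains $X$ exactly when $\langle v,x_n\rangle=\lVert x_n\rVert^2$, that is, $\langle v,u_n\rangle=s_n$, for all $n$. Such a $v$ exists if and only if $\sum_ns_n^2<\infty$. The shortest one is then $v=\sum_ns_nu_n^*$, and $R(X)=\lVert v\rVert/2$.

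Let $Q_N$ be the orthogonal projection onto $V_N=\operatorname{span}(u_1^*,\ldots,u_N^*)$. These projections increase strongly to the identity on $H_0$. We have $Q_Nx_n=0$ for $n>N$, while $Q_Nx_1,\ldots,Q_Nx_N$ is a basis of $V_N$. Put
$$
v_N=\sum_{n\leq N}s_n\lVert Q_Nu_n\rVert^2u_n^*\in V_N.
$$
Then $\langle v_N,x\rangle=\langle Q_Nx,x\rangle$ for all $x\in X$. By dominated convergence the coefficients of $v_N$ tend to $(s_n)$ in $\ell_2$, so $v_N\to v$.

Choose $N_1<N_2<\cdots$ with $\lVert v_{N_l}-v\rVert\leq2^{-l-1}\delta$. Put $\theta_l=1-2^{-l}$ and
$$
T_l=\theta_lQ_{N_l}-\theta_{l-1}Q_{N_{l-1}},\qquad
w_l=\theta_lv_{N_l}-\theta_{l-1}v_{N_{l-1}},
$$
where the second terms are omitted for $l=1$. The operator $T_l$ vanishes on $V_{N_l}^\perp$ and is at least $2^{-l}$ on $V_{N_l}$. Also $\sum_lT_l$ converges strongly to the identity on $H_0$.

Define $f_l(x)=T_l^{1/2}x$. The image $F_l=f_l(X)$ is a simplex. The fibres are the singletons $\{x_1\},\ldots,\{x_{N_l}\}$ and the rest of $X$, so they are nested. Moreover, $\sum_l\lVert f_l(x)-f_l(y)\rVert^2=\lVert x-y\rVert^2$.

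Taking inverses on $V_{N_l}$, we have, for $x\in X$,
$$
\langle T_l^{-1/2}w_l,f_l(x)\rangle=\langle w_l,x\rangle=\langle T_lx,x\rangle=\lVert f_l(x)\rVert^2.
$$
Hence the circumcentre of $F_l$ is $\frac12T_l^{-1/2}w_l$. Since $\lVert w_l-2^{-l}v\rVert\leq2^{-l+1}\delta$, we obtain
$$
R(F_l)\leq\tfrac12\,2^{l/2}\lVert w_l\rVert\leq2^{-l/2}(R(X)+\delta).
$$
Squaring and summing gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iv) implies (i), and (i) implies (ii). By Lemma~\ref{lem:riesz}, (ii) is equivalent to (iii). If (iii) holds, then $x_n\to0$, so $0$ is the only point of $X$ that is not isolated. For $\rho>R(X)$, Lemma~\ref{lem:riesz} provides a layering of radius less than $\rho$, and Theorem~\ref{thm:layered} gives (iv).
\end{proof}

\begin{remark}\label{rem:spiral}
Theorem~\ref{thm:layered} is not confined to Riesz sequences. Let $A\subseteq[0,1]$ be compact with exactly one limit point, and consider
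$$
X_A=\{\mathbf{1}_{[0,q]}:q\in A\}\subseteq L_2[0,1].
$$
Let $I_1,I_2,\ldots$ be the bounded complementary intervals of $A$. Send $q$ to the sum of the vectors $(2^{n-l-1}|I_n|)^{1/2}e_n$ over those $n\leq l$ for which $I_n$ lies to the left of $q$. The image is a chain of $l+1$ vertices of a box, and these maps form a layering of squared radius $\frac14\sum_n|I_n|$. So every convergent real sequence, together with its limit, is Ramsey in the metric $|q-q'|^{1/2}$.
\end{remark}


\section{Simplices that are not Ramsey}\label{sec:negative}

The first example shows that the Frankl--R\"odl theorem does not extend to all countable, totally bounded, spherical simplices. The colouring is essentially the one used by Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS1} for Cantor connected spaces.

\begin{proposition}
The simplex $\{\mathbf{1}_{[0,q]}:q\in\mathbb{Q}\cap[0,1]\}\subseteq L_2[0,1]$ is totally bounded and lies on a sphere, but is not Ramsey.
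\end{proposition}

\begin{proof}
The set is dense in an arc of diameter $1$, and its points are at distance $1/2$ from the constant function $1/2$. Cover $\ell_2$ by open balls $U_1,U_2,\ldots$ of radius $1/4$, with centres $p_1,p_2,\ldots$. If $U_m$ is the first ball containing $y$, colour $y$ by the parity of $\lfloor(1/4-\lVert y-p_m\rVert)^{-1}\rfloor$.

Let $Y$ be a copy of the simplex, and let $U_m$ be the first ball meeting $Y$. The closure of $Y$ is an arc that meets both $U_m$ and its complement. On this arc, $\lVert y-p_m\rVert$ takes every value in some interval $(s,1/4)$. Since $Y$ is dense in the arc, $Y\cap U_m$ has points of both colours.
\end{proof}

The second example shows that a condition close to square-summability is needed even when the whole space is coloured. It uses a colouring by the squared norm, as in \cite{EGMRSS1}.

\begin{proposition}\label{prop:slow}
Let $X$ be as in Theorem~\ref{thm:main}. Suppose that $X$ is bounded and that
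$$
\sup_{\lambda>0}\ \lambda\cdot\bigl|\{n:\lambda\leq\lVert x_n\rVert^2<2\lambda\}\bigr|=\infty.
$$
Then $X$ is not Ramsey.
\end{proposition}

\begin{proof}
After scaling, $\lVert x_n\rVert^2\leq1/4$ for all $n$. Let $B$ be the upper Riesz bound. For each integer $m\geq1$, choose $\lambda_m$ and a finite set $J_m$ such that $\lambda_m\leq\lVert x_n\rVert^2<2\lambda_m$ for $n\in J_m$ and $\lambda_m|J_m|\geq32Bm$. If $m-1\leq\lVert y\rVert^2<m$, give $y$ the colour
$$
\bigl(m\bmod2,\ \lfloor2\lVert y\rVert^2/\lambda_m\rfloor\bmod6\bigr).
$$

Let $\{z,z+y_1,z+y_2,\ldots\}$ be a copy of $X$, where $z+y_n$ corresponds to $x_n$, and let $m-1\leq\lVert z\rVert^2<m$. The unit vectors $u_n=y_n/\lVert y_n\rVert$ have upper Riesz bound $B$, so $\sum_n\langle z,u_n\rangle^2\leq Bm$. Thus $\langle z,u_n\rangle^2\leq\lambda_m/32$ for some $n\in J_m$. For this $n$ we have $|2\langle z,y_n\rangle|\leq\lambda_m/2$, and hence
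$$
\frac{\lambda_m}{2}\leq\lVert z+y_n\rVert^2-\lVert z\rVert^2<\frac{5\lambda_m}{2}<1.
$$
If $\lVert z+y_n\rVert^2\geq m$, the colours of $z$ and $z+y_n$ differ in the first entry. Otherwise they differ in the second.
\end{proof}

For $x_n=n^{-p}e_n$, the hypothesis of Proposition~\ref{prop:slow} holds when $0\leq p<1/2$, while (iii) of Theorem~\ref{thm:main} holds when $p>1/2$.

\begin{remark}
That a failed step-by-step embedding leaves a region missing a colour is a familiar idea; it is used, for example, in \cite{SV,FGST}. The difficulty here is that one such region may be far too small to hold $X$. Case 1 overcomes this by assembling finitely many small spheres into a space large enough for the induction. Two questions remain. One is whether Theorem~\ref{thm:layered} holds for every countable set with a layering of radius less than $\rho$. The other is whether a non-spherical infinite set, such as $\{0\}\cup\{e_n/\sqrt n:n\geq1\}$, can be Ramsey.
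\end{remark}


\end{document}
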